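# Transition temperatures of a two-component Bose gas beyond the leading interaction shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate both transition temperatures of a homogeneous dilute Bose mixture with arbitrary masses, in a controlled expansion in the scattering lengths $a$. For a miscible mixture we obtain the lower transition temperature through order $a^{3/2}$, evaluating the three-loop diagrams in closed form. For an immiscible mixture the lower transition is first order, and its shift is obtained at orders $a^{1/2}$ and $a$. The upper transition temperature is found through order $a^2$. The only nonperturbative inputs are constants already known for a single Bose gas.

## I. Introduction

The transition temperature of a single dilute Bose gas is shifted by critical fluctuations. Baym *et al.* [1] showed that the relative shift is $c_1\rho^{1/3}a$, with $c_1$ fixed by the three-dimensional O(2) field theory. Lattice simulations give $c_1=1.32\pm0.02$ [2,3], and the large-$N$ limit gives [4]

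$$
c_\infty=\frac{8\pi}{3\zeta(3/2)^{4/3}}\simeq2.328 .
$$

Arnold, Moore and Tomášik [5] carried the expansion to second order.

Much less is known for mixtures. Hartree–Fock theory describes their phase diagram [6,7] but omits critical fluctuations, and the self-consistent theory of Ref. [8] finds no interspecies shift. The $1/N$ expansion has been applied to the symmetric mixture [9]. Lattice simulations show that the continuous transition of one component remains in the XY class when the other is superfluid [10]. Recently Van Thu [11] used the improved Hartree–Fock (IHF) approximation to obtain shifts linear in the scattering lengths. That approximation has no small parameter at the transition, and for a single component it gives $1.41$ in place of $c_1$.

Here we apply the matching method of Ref. [5] to the mixture. A condensed partner introduces a third length, its healing length, which turns the expansion into one in half-integer powers of $a$. The main result is Eq. (23), which contains the complete $a^{3/2}$ term for a miscible mixture. Equations (28) and (32) cover the immiscible mixture and the upper transition. We know of no earlier controlled calculation at these orders. As in Ref. [5], the results are asymptotic expansions derived by effective field theory, not mathematically rigorous theorems.

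Section II sets up the effective theory, Sec. III derives the transition temperatures, and Sec. IV concludes. The three-loop integrals are evaluated in the Appendix.

## II. Effective theory

With $\hbar=k_B=1$ and $\beta=1/T$, the Euclidean Lagrangian density is

$$
\mathcal L=\sum_{j=1,2}\Big[\psi_j^*\Big(\partial_\tau-\frac{\nabla^2}{2m_j}-\mu_j\Big)\psi_j+\frac{G_{jj}}2|\psi_j|^4\Big]+G_{12}|\psi_1|^2|\psi_2|^2 ,\tag{1}
$$

where $G_{jj'}=2\pi a_{jj'}(1/m_j+1/m_{j'})$ and $a_{11},a_{22}>0$. For total densities $\rho_j$ we define

$$
\lambda_j=\sqrt{\frac{2\pi}{m_jT}},\qquad T_{Cj}^{(0)}=\frac{2\pi}{m_j}\Big[\frac{\rho_j}{\zeta(3/2)}\Big]^{2/3},\qquad
\theta=\Big[\frac{T_{C1}^{(0)}}{T_{C2}^{(0)}}\Big]^{3/2}<1,\qquad K=\frac{G_{12}}{\sqrt{G_{11}G_{22}}}.
$$

The dilute limit is $\delta=a_{11}/\lambda_1\to0$ at fixed $\theta$, fixed mass ratio and fixed ratios of scattering lengths. The symbol $O(\delta^p)$ allows powers of $\ln\delta$. We use dimensional regularization and write $\int_q=\int d^3q/(2\pi)^3$.

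The nonzero Matsubara modes can be integrated out in integer powers of $\delta$ [5]. We write the static modes as $\psi_1=\sqrt{m_1T}(\phi_a+i\phi_b)$ and $\psi_2=\sqrt{m_2T}(\eta_a+i\eta_b)$. They are governed by

$$
\mathcal L_3=\tfrac12(\nabla\phi)^2+\tfrac12(\nabla\eta)^2+\frac{r_1}2\phi^2+\frac{r_2}2\eta^2+\frac{u_1}4(\phi^2)^2+\frac{u_2}4(\eta^2)^2+\frac w2\phi^2\eta^2 .\tag{2}
$$

Here $u_j=2G_{jj}m_j^2T$ and $w=2G_{12}m_1m_2T$, up to relative corrections $O(\delta)$. The coefficient $r_j$ is $-2m_j$ times the chemical potential measured from the Hartree energy of the nonzero modes. A condensate of component 2 does not enhance the omitted terms, because its density is of the same order as the thermal density.

At chemical potential $\mu$, the nonzero modes of an ideal gas carry the density $[\zeta(3/2)+\zeta(1/2)\beta\mu+\dots]/\lambda^3$. To first order in the interaction, $\mu$ is replaced by $\mu_1-2G_{11}\rho_1-G_{12}\rho_2\equiv-\nu^2/2m_1$. Adding the static modes gives

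$$
\rho_1\lambda_1^3=\zeta(3/2)+2\pi\lambda_1\langle\phi^2\rangle-\frac{\zeta(1/2)}{4\pi}\nu^2\lambda_1^2+O(\delta^2),\tag{3}
$$

$$
\nu^2=r_1+2u_1\langle\phi^2\rangle+w\langle\eta^2\rangle+O(\delta^2/\lambda_1^2).\tag{4}
$$

Likewise $m_2T\langle\eta^2\rangle=\rho_{20}[1+O(\delta)]$ below $T_{C2}$, where $\rho_{20}\equiv\rho_2-\zeta(3/2)/\lambda_2^3$.

We need one nonperturbative number. For a single O(2) field with interaction $u(\phi^2)^2/4$, the value at the critical point is [2]

$$
\langle\phi^2\rangle_c=6\kappa u,\qquad\kappa=-0.001198(17),\qquad c_1=-\frac{128\pi^3\kappa}{\zeta(3/2)^{4/3}} .\tag{5}
$$

Two identities simplify the perturbative part. The Fourier transforms of $k^{-4}$ and $k^{-2}$ are $-|\mathbf x|/8\pi$ and $1/4\pi|\mathbf x|$. Their product is constant, so on functions that vanish at infinity

$$
\mathcal T(\mathbf q)\equiv\int_k\frac1{k^4(\mathbf k+\mathbf q)^2}=-\frac\pi4\,\delta^3(\mathbf q).\tag{6}
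$$

An interaction $\frac14\int_qV(q)|\phi^2(\mathbf q)|^2$ has the exchange self-energy $2\int_qV(q)/(\mathbf k+\mathbf q)^2$. A constant $V$ gives a scaleless integral. Hence, if $V-V(\infty)$ has an absolutely integrable Fourier transform, exchange changes the critical density by

$$
\Delta\langle\phi^2\rangle=-4\int_qV\,\mathcal T=\frac{V(0)-V(\infty)}{8\pi^2}.\tag{7}
$$

This is the mechanism behind the large-$N$ result of Ref. [4].

The second identity concerns the massless triangle diagram

$$
C=\int_k\prod_{i=1}^3\frac1{(\mathbf k-\mathbf p_i)^2}=\frac1{8q_1q_2q_3},
$$

where the $q_i$ are the sides of the triangle with vertices $\mathbf p_i$. (See Ref. [12] for three-dimensional integrals of this kind.) Let $\dot C$ be the sum of the three integrals in which one propagator is squared. Since $\nabla_k^2k^{-2}=2k^{-4}$,

$$
\dot C=\frac12\sum_i\nabla^2_{p_i}C=\frac{\mathcal A^2}{(q_1q_2q_3)^3}-\frac\pi2\Big[\frac{\delta^3(\mathbf q_1)}{q_2^2}+\text{cyclic}\Big],\tag{8}
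$$

where $\mathcal A$ is the area of the triangle.

## III. Transition temperatures

Three cases must be distinguished:

- $T_{C1}$ for $|K|<1$: component 1 condenses continuously inside the condensate of component 2.
- $T_{C1}$ for $K>1$: the condensate of component 1 nucleates as a separate phase.
- $T_{C2}$: component 2 condenses while component 1 is normal.

In the first two cases the inverse healing length $M=(16\pi a_{22}\rho_{20})^{1/2}$ separates the thermal and critical scales:

$$
\lambda_1^{-1}\gg M\sim\delta^{1/2}\lambda_1^{-1}\gg u_1\sim\delta\lambda_1^{-1}.
$$

### A. Lower transition of a miscible mixture

#### 1. Induced interactions

Set

$$
\gamma=\frac w{u_2},\qquad\tilde u=\frac{w^2}{u_2},\qquad u=u_1-\tilde u>0,\qquad v^2=-\frac{r_2}{u_2},\qquad r=r_1+wv^2 .
$$

Up to a constant, the potential in Eq. (2) is

$$
\frac r2\phi^2+\frac u4(\phi^2)^2+\frac{u_2}4(\eta^2+\gamma\phi^2-v^2)^2 .\tag{9}
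$$

It is strictly convex in $(\phi^2,\eta^2)$, so no competing minimum preempts the continuous transition.

The radial mode $h=|\eta|-v$ has squared mass $2u_2v^2=M^2[1+O(\delta^{1/2})]$. The leading shift will prove independent of $M$, so this correction affects only $O(\delta^2)$.

At tree level $h(\mathbf q)=-wv\,\phi^2(\mathbf q)/(q^2+M^2)$. Inserting this into the quadratic terms and into the cubic term $\frac12u_2(2vh+\gamma\phi^2)h^2$ gives the induced action

$$
S_{\rm ind}=\frac14\int_qU(q)|\phi^2(\mathbf q)|^2+\int_{q_1}\!\int_{q_2}\Gamma\,\phi^2(\mathbf q_1)\phi^2(\mathbf q_2)\phi^2(\mathbf q_3)+\dots,
$$

$$
U(q)=\frac{\tilde u\,q^2}{q^2+M^2},\qquad\Gamma=\frac{\tilde uwM^2}{12}\,\frac{\sum_iq_i^2}{\prod_i(q_i^2+M^2)},\tag{10}
$$

with $\sum_i\mathbf q_i=0$. The pair interaction $u+U$ is a contact repulsion plus the familiar phonon-mediated Yukawa attraction [13].

An induced vertex with $n$ factors of $\phi^2$ and $l$ loops of $\eta$ carries $n-1+l$ couplings. Each coupling beyond the first costs a factor of order $u_1/M\sim\delta^{1/2}$. We therefore need $U$ to second order, and $\Gamma$ and the one-loop correction $\Delta U$ to first order.

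We separate soft momenta $k\ll M$ from hard momenta $k\sim M$ [14]. In dimensional regularization the two contributions add without double counting.

#### 2. Soft contribution

The soft modes form a local O(2) theory with gradient coefficient $Z$, quadratic coefficient $r'$ and coupling $u'$. The gradient expansion of $U$ and the derivative coupling to the Goldstone mode of $\eta$ are both suppressed by $M^{-2}$. They contribute only at $O(\delta^2)$ or beyond.

The exchange self-energy at $r=0$ is

$$
\Sigma(k)=-\frac{\tilde uM}{2\pi}\frac{\arctan(k/M)}{k/M},\qquad S(k)\equiv\Sigma(k)-\Sigma(0).\tag{11}
$$

Expanding the self-energy in $k^2$ and in $r$ gives

$$
Z=1+\frac{\tilde u}{6\pi M},\qquad\frac{\partial r'}{\partial r}=1-2\int_q\frac{U(q)}{q^4}=1-\frac{\tilde u}{2\pi M}.\tag{12}
$$

To find $u'$, take $\phi$ constant and $\eta^2=v^2-\gamma\phi^2$. The mass matrix of the two radial modes has trace $M^2+(3u+2\tilde u-2w)\phi^2$ and determinant $3u\phi^2(M^2-2w\phi^2)$. Its heavy eigenvalue is

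$$
M_+^2=M^2+2(\tilde u-w)\phi^2+6u\tilde u\,(\phi^2)^2/M^2+\dots
$$

The hard one-loop potential is $-M_+^3/12\pi$. Its quartic term gives

$$
u'=u-\frac{3u\tilde u+\frac12(\tilde u-w)^2}{\pi M}.\tag{13}
$$

Now $\langle\phi^2\rangle$ is twice the $r$ derivative of the free energy. Rescaling the field and using Eq. (5), we obtain

$$
\langle\phi^2\rangle_{\rm soft}=\frac{\partial r'}{\partial r}\frac{6\kappa u'}{Z^3}=6\kappa\Big[u-\frac{4u\tilde u+\frac12(\tilde u-w)^2}{\pi M}\Big].\tag{14}
$$

#### 3. Hard contribution

At the critical point $r$ cancels all momentum-independent self-energies, so the $\phi$ propagators are massless. At first order, Eq. (7) with $V=U$ gives

$$
\langle\phi^2\rangle^{(1)}_{\rm hard}=-\frac{\tilde u}{8\pi^2}.\tag{15}
$$

At the next order, which has three loops, there are five classes of diagrams.

*(a) Correction of $U$ by loops of $\eta$.* At zero momentum, the quartic term of $-(M^2-2w\phi^2)^{3/2}/12\pi$ gives $\Delta U(0)=-w^2/2\pi M$. At large momentum $\Delta U$ falls as $1/q$. It is integrable in position space because the Goldstone mode couples only through derivatives. By Eq. (7),

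$$
\langle\phi^2\rangle_a=-\frac{w^2}{16\pi^3M}.\tag{16}
$$

*(b) Bubbles and contact lines.* Terms of order $u^2$ are scaleless, and nested diagrams with a contact line only shift $r$. There remain the exchange line dressed by a $\phi$ bubble $1/8q$, and the crossed diagram with one contact line. Both have the form (7), with $V\propto uU/q$ or $U^2/q$. These kernels vanish at $q=0$ and at $q=\infty$, so this class contributes zero.

*(c) Two uncrossed $U$ lines.* These either follow one another on the propagator or are nested:

$$
\langle\phi^2\rangle_c=2\int_k\frac{S(k)^2}{k^6}+4\int_p\frac{S(p)}{p^4}\int_k\frac{U(|\mathbf k-\mathbf p|)-U(p)}{k^4}.
$$

In position space the inner integral is the Fourier transform of $\tilde uM^2e^{-M|\mathbf x|}/32\pi^2$, which is $\tilde uM^3/[4\pi(p^2+M^2)^2]$. With Eq. (A1),

$$
\langle\phi^2\rangle_c=\frac{\tilde u^2}{8\pi^3M}\Big(\frac{12}5\ln2-\frac{29}{20}\Big).\tag{17}
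$$

*(d) Two crossed $U$ lines.* The self-energy is

$$
-4\int_p\!\int_q\frac{U(p)U(q)}{(\mathbf k+\mathbf p)^2(\mathbf k+\mathbf q)^2(\mathbf k+\mathbf p+\mathbf q)^2}.
$$

Closing it produces a box diagram, which reduces to triangles through the identity

$$
k^2+(\mathbf k+\mathbf p+\mathbf q)^2-(\mathbf k+\mathbf p)^2-(\mathbf k+\mathbf q)^2=2\,\mathbf p\cdot\mathbf q .
$$

The identity is unchanged when $r$ is added to all four denominators, so we may differentiate with respect to $r$:

$$
\langle\phi^2\rangle_d=2\int_p\!\int_qU(p)U(q)\,\frac{\dot C(p,q,|\mathbf p-\mathbf q|)-\dot C(p,q,|\mathbf p+\mathbf q|)}{\mathbf p\cdot\mathbf q}.
$$

The delta functions at $\mathbf p=0$ and $\mathbf q=0$ drop out because $U(p)=O(p^2)$. Those at $\mathbf p=\pm\mathbf q$ give

$$
-\frac1{4\pi^2}\int_p\frac{U^2}{p^4}=-\frac{\tilde u^2}{32\pi^3M}.
$$

Adding the regular part, Eq. (A2), we find

$$
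\langle\phi^2\rangle_d=\frac{\tilde u^2}{8\pi^3M}\Big(\ln2-Q-\frac14\Big),\tag{18}
$$

$$
Q=\frac1{\sqrt2}\Big[\frac{\pi^2}{12}-\frac12\ln^2(1+\sqrt2)-\frac12{\rm Li}_2(3-2\sqrt2)\Big]\simeq0.24344 .
$$

*(e) The vertex $\Gamma$.* The connected three-point function of $\phi^2$ is $16C$, so $\langle\phi^2\rangle_e=-32\int_{q_1}\!\int_{q_2}\Gamma\dot C$. The delta functions in Eq. (8) give $\tilde uw/8\pi^3M$. For the regular part we use $d^3q_1d^3q_2=8\pi^2q_1q_2q_3\,dq_1dq_2dq_3$. The sum is

$$
\langle\phi^2\rangle_e=\frac{\tilde uw}{8\pi^3M}\Big(1-\frac J{6\pi}\Big),\qquad
J=\int_\triangle\frac{16\mathcal A^2\sum_iq_i^2}{\prod_iq_i^2(1+q_i^2)}\,dq_1dq_2dq_3 ,\tag{19}
$$

where $\triangle$ is the region allowed by the triangle inequalities. The integral $J$ is given in Eq. (A4).

Collecting Eqs. (15)–(19),

$$
\langle\phi^2\rangle_{\rm hard}=-\frac1{8\pi^2}\Big[\tilde u-\frac{b_2\tilde u^2+b_1\tilde uw-\frac12w^2}{\pi M}\Big],\tag{20}
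$$

$$
b_1=\frac43-\frac{\ln2}3-\frac{3\pi^2}{16}+\frac92L\simeq0.7710,\qquad b_2=\frac{17}{10}(2\ln2-1)-Q\simeq0.4133,\tag{21}
$$

where $L=\frac12[{\rm Li}_2(\frac13)-{\rm Li}_2(-\frac13)]\simeq0.337623$.

#### 4. Transition temperature

It remains to fix the last term of Eq. (3). Criticality requires $\nu^2+\Sigma(0)=O(\delta^2/\lambda_1^2)$, so $\nu^2=\tilde uM/2\pi$. We now write $(u,\tilde u,w)=16\pi^2(a_*,\tilde a,\bar a)/\lambda_1^2$, that is,

$$
\tilde a=\frac{(m_1+m_2)^2}{4m_1m_2}\frac{a_{12}^2}{a_{22}},\qquad a_*=a_{11}-\tilde a,\qquad\bar a=\frac{m_1+m_2}{2m_1}a_{12}.\tag{22}
$$

Inserting Eqs. (14) and (20) into Eq. (3), and using $\rho_1\lambda_1^3=\zeta(3/2)(T_{C1}^{(0)}/T)^{3/2}$, we reach the main result:

$$
\boxed{\begin{aligned}
\frac{T_{C1}}{T_{C1}^{(0)}}={}&1+(c_1a_*+c_\infty\tilde a)\rho_1^{1/3}+\frac{4\zeta(1/2)}{3\zeta(3/2)}\,\tilde aM\\
&-\frac{16\pi\rho_1^{1/3}}{M\lambda_1^2}\Big\{c_1\Big[4a_*\tilde a+\tfrac12(\tilde a-\bar a)^2\Big]+c_\infty\Big[b_2\tilde a^2+b_1\tilde a\bar a-\tfrac12\bar a^2\Big]\Big\}+O(\delta^2).
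\end{aligned}}\tag{23}
$$

Here $\lambda_1$ and $M=[16\pi a_{22}(1-\theta)\rho_2]^{1/2}$ are evaluated at $T_{C1}^{(0)}$. The two terms containing $M$ form the complete order $\delta^{3/2}$.

Numerically, the term $\tilde aM$ has coefficient $-0.745$, and the braces equal

$$
5.3\,a_*\tilde a+1.62\,\tilde a^2+0.47\,\tilde a\bar a-0.50\,\bar a^2 .
$$

The term $\tilde a\bar a\propto a_{12}^3$ is the first one sensitive to the sign of $a_{12}$. At equal $|a_{12}|$, attraction gives a higher $T_{C1}$ than repulsion.

For $a_{12}=0$, Eq. (23) reduces to the single-component shift. At the symmetric point $u_1=u_2=w$, Eq. (13) gives $u'=0$, as required when $\phi$ is a Goldstone field.

### B. Lower transition of an immiscible mixture

For $K>1$ the uniform state with two condensates is a saddle point. The locally stable phases are A, in which only component 2 is condensed, and B, in which only component 1 is condensed. On cooling at fixed densities, the gas stays in A until it reaches coexistence with B. Phase B then appears with vanishing volume fraction.

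Thus $T_{C1}$ follows from Eq. (3), evaluated in phase A on the coexistence line. Neither phase is critical there, so the loop expansion applies.

The field-independent pressure of the nonzero modes is the same in both phases. The one-loop free energy of Eq. (2) is

$$
f_A=-\frac{r_2^2}{4u_2}-\frac{(-2r_2)^{3/2}+2(r_1-wr_2/u_2)^{3/2}}{12\pi},\tag{24}
$$

and $f_B$ follows by exchanging the indices. Define

$$
y=\sqrt{\frac{K-1}2},\qquad s=\Big(\frac{u_1}{u_2}\Big)^{1/4}=\Big(\frac{m_1a_{11}}{m_2a_{22}}\Big)^{1/4}.
$$

At tree level, coexistence requires $r_1=s^2r_2$. The radial mass and the mass of the normal component are then $M$ and $\nu_0=ysM$ in phase A, and $sM$ and $yM$ in phase B.

At one loop we impose $f_A=f_B$ and $2\partial f_A/\partial r_2=\langle\eta^2\rangle=M^2/2u_2$. These conditions give

$$
r_1=s^2r_2-\frac{s^2u_2M}{3\pi}(1-s^3)(1-2y^3),\qquad r_2=-\frac{M^2}2+\frac{u_2M+w\nu_0}{2\pi}.
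$$

Substituting them into Eq. (4), with $\langle\phi^2\rangle\simeq-\nu_0/2\pi$, yields

$$
\nu^2=\nu_0^2+\frac{s^2u_2M}{6\pi}\Xi,\qquad\Xi=1+4y^3+s^3(2-3y+2y^3).\tag{25}
$$

At two loops the density also contains the exchange of the radial mode:

$$
\begin{aligned}
\langle\phi^2\rangle&=-\frac\nu{2\pi}+\int_k\!\int_p\frac{4\tilde uM^2}{(k^2+\nu_0^2)^2(p^2+\nu_0^2)[(\mathbf k-\mathbf p)^2+M^2]}\\
&=-\frac\nu{2\pi}+\frac{\tilde uM^2}{8\pi^2\nu_0(2\nu_0+M)} .
\end{aligned}\tag{26}
$$

The integral is elementary in position space. Since $\tilde u=K^2u_1$, Eq. (3) becomes

$$
\rho_1\lambda_1^3=\zeta(3/2)-\nu_0\lambda_1-\frac{\zeta(1/2)}{4\pi}\nu_0^2\lambda_1^2+4\pi F\frac{a_{11}}{\lambda_1}+O(\delta^{3/2}),\tag{27}
$$

$$
F=\frac{K^2}{ys(1+2ys)}-\frac{\Xi}{3ys^3}.
$$

Put $T=T_{C1}^{(0)}(1+t)$. The left side is $\zeta(3/2)(1-\frac32t+\frac{15}8t^2+\dots)$, while $\nu_0\lambda_1$ acquires the factor $1-t/2-3\theta t/[4(1-\theta)]$. Solving for $t$,

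$$
\boxed{\frac{T_{C1}}{T_{C1}^{(0)}}=1+t_0+\Big[\frac{3(1-2\theta)}{4(1-\theta)}+\frac{3\zeta(1/2)\zeta(3/2)}{8\pi}\Big]t_0^2-c_\infty F\rho_1^{1/3}a_{11}+O(\delta^{3/2}),}\tag{28}
$$

$$
t_0=\frac{2\lambda_1}{3\zeta(3/2)}\Big[2m_1\big(G_{12}-\sqrt{G_{11}G_{22}}\big)(1-\theta)\rho_2\Big]^{1/2},
$$

with $\lambda_1$ evaluated at $T_{C1}^{(0)}$.

The leading term $t_0\propto\delta^{1/2}$ needs only the mean-field coexistence line, so it is implicit in the Hartree–Fock phase diagram [7]. The term of order $\delta$ also requires the Bogoliubov modes of both phases and the exchange diagram. A shift linear in $a$, as obtained from the uniform IHF equations [11], therefore does not describe an immiscible mixture at fixed total densities.

As a check, take $s=1$ and $K\to1$. The poles in $F$ cancel and $F\to-1$, so the shift tends to $c_\infty\rho_1^{1/3}a_{11}$. This agrees with the linear term of Eq. (23) at $a_*=0$, which was obtained by a different calculation.

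### C. Upper transition

Consider a critical component $j$ whose partner has the density response $\chi(q,\omega_n)$, with $\omega_n=2\pi nT$. At fixed densities, the terms linear in $G_{12}$ are Hartree shifts and drop out. At order $G_{12}^2$ the partner induces the interaction $-G_{12}^2\chi$, which has two effects.

First, the soft scattering length $a_{jj}$ is lowered by

$$
a_\chi=\frac{m_jG_{12}^2}{4\pi}\chi(0,0).
$$

Second, the exchange self-energy, subtracted at zero momentum and frequency, changes the density by

$$
\Delta\rho_j=G_{12}^2\,T\sum_{\omega_n}\int_q\chi(P)\;T\sum_{\omega_m}\int_kD(P')^2\big[D(P'+P)-D(P)\big].\tag{29}
$$

Here $P=(\mathbf q,\omega_n)$, $P'=(\mathbf k,\omega_m)$, $D(P)=1/(\varepsilon_q-i\omega_n)$ and $\varepsilon_q=q^2/2m_j$.

The doubly static term contains the delta function (6), which contributes $-4\pi a_\chi/\lambda_j^4$. For $q\ne0$, note that $\chi$ is even in $\omega_n$, so only the real part of the inner sum matters. With $n_B$ the Bose function, this real part is

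$$
{\rm Re}\int_k[-n_B'(\varepsilon_k)]\Big[\frac1{\varepsilon_{\mathbf k+\mathbf q}-\varepsilon_k-i\omega_n}-\frac1{\varepsilon_q-i\omega_n}\Big].
$$

We integrate over the components of $\mathbf k$ transverse to $\mathbf q$ and symmetrize in the remaining one. The result is

$$
\mathcal K_j(q,\omega_n)=\frac{m_j}{4\pi^2}\,{\rm Re}\;{\rm P}\!\!\int_{-\infty}^\infty dk\;n_B\Big(\frac{k^2}{2m_j}\Big)\frac{(kq/m_j)^2}{\xi\,[\xi^2-(kq/m_j)^2]},\qquad\xi=\varepsilon_q-i\omega_n ,\tag{30}
$$

where P denotes the principal value. The two effects together give the interspecies part of the relative shift,

$$
\Delta_j[\chi]=(c_\infty-c_1)\rho_j^{1/3}a_\chi-\frac{2G_{12}^2}{3\rho_j}\,T\sum_n\int_q\chi\,\mathcal K_j .\tag{31}
$$

This expression converges. At small $q$, $\mathcal K_j(q,0)\to-\beta\zeta(1/2)/(\lambda_j^3\varepsilon_q)$. At large $q^2\sim|\omega_n|$, $\chi\mathcal K_j=O(q^{-6})$.

At $T_{C2}$, component 1 is to leading order an ideal gas with fugacity $z<1$, fixed by ${\rm Li}_{3/2}(z)=\rho_1\lambda_1^3$. With $\varepsilon_{k,1}=k^2/2m_1$, its response is

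$$
\chi_1(q,\omega_n)=2\,{\rm Re}\int_k\frac{(z^{-1}e^{\beta\varepsilon_{k,1}}-1)^{-1}}{\varepsilon_{\mathbf k+\mathbf q,1}-\varepsilon_{k,1}-i\omega_n},\qquad\chi_1(0,0)=\frac{\beta\,{\rm Li}_{1/2}(z)}{\lambda_1^3}.
$$

There is no intermediate scale in this case, and $\Delta_2$ is of order $\delta^2$. All other interspecies diagrams of that order are Hartree insertions, which are absorbed in $\mu_2$ and $z$. Therefore

$$
\boxed{\frac{T_{C2}}{T_{C2}^{(0)}}=1+c_1x+(c_2'\ln x+c_2'')x^2+\Delta_2[\chi_1]+O(\delta^3),\qquad x=\rho_2^{1/3}a_{22},}\tag{32}
$$

where $c_2'=19.7518$ and $c_2''=75.7\pm0.4$ are the single-component coefficients reported in Ref. [5]. This result holds for miscible and immiscible couplings alike.

Equation (31) also provides a check on Sec. III A. Take $j=1$ and the static Bogoliubov response, $G_{12}^2\chi=(4\pi\tilde a/m_1)M^2/(q^2+M^2)$. The small-$q$ form of $\mathcal K_1$ then reproduces the term $\tilde aM$ of Eq. (23).

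## IV. Conclusion and outlook

We have obtained controlled expansions for both transition temperatures of a dilute Bose mixture.

- In a miscible mixture, $T_{C1}$ is determined through order $a^{3/2}$ by Eq. (23). Apart from the lattice constant $c_1$, every coefficient is in closed form.
- In an immiscible mixture, $T_{C1}$ is set by phase coexistence. Its shift begins at order $a^{1/2}$ and is given through order $a$ by Eq. (28).
- The interspecies interaction enters $T_{C2}$ only at second order, as given by Eq. (32).

The expansions are not uniform as $\theta\to1$, where both fields become critical together, or as $|K|\to1$. The collapsing regime $K<-1$ has not been treated. Extending Eq. (23) to order $a^2$ would require four-loop integrals and the critical matrix element of $(\nabla\phi^2)^2$ in the O(2) theory.

## Appendix: Three-loop integrals

We set $M=1$.

**Uncrossed lines.** Let $g(x)=x-\arctan x$. Then $\langle\phi^2\rangle_c=\tilde u^2(I_1+I_2)/4\pi^4$, where

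$$
I_1=\int_0^\infty\frac{g^2}{x^6}dx=\frac25\int_0^\infty\frac{g\,dx}{x^3(1+x^2)},\qquad I_2=\int_0^\infty\frac{g\,dx}{x^3(1+x^2)^2}.
$$

Partial fractions reduce these to

$$
\int_0^\infty\frac{g\,dx}{x^3}=\frac\pi4,\qquad\int_0^\infty\frac{g\,dx}{x(1+x^2)}=\frac\pi2(1-\ln2),\qquad\int_0^\infty\frac{g\,dx}{x(1+x^2)^2}=\frac{3\pi}8-\frac\pi2\ln2 .
$$

Hence

$$
I_1=\frac\pi{10}(2\ln2-1),\qquad I_2=\pi\ln2-\frac{5\pi}8 .\tag{A1}
$$

**Crossed lines.** Let $x$ be the cosine of the angle between $\mathbf p$ and $\mathbf q$, so that $\mathcal A^2=p^2q^2(1-x^2)/4$. The regular part of $\langle\phi^2\rangle_d$ is

$$
\frac{\tilde u^2}{16\pi^4}\int_0^\infty\!\!\int_0^\infty\frac{p^2q^2\,dp\,dq}{(1+p^2)(1+q^2)}\int_{-1}^1dx\,\frac{1-x^2}x\Big(\frac1{|\mathbf p-\mathbf q|^3}-\frac1{|\mathbf p+\mathbf q|^3}\Big).
$$

For $q=tp$ with $t<1$, the angular integral equals $4(p^2+q^2)^{-3/2}[t\sqrt{1+t^2}+{\rm arsinh}\,t]$. The radial integral is

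$$
\int_0^\infty\frac{p^2\,dp}{(1+p^2)(1+t^2p^2)}=\frac\pi{2t(1+t)} .
$$

Including the region $q>p$ and substituting $t=\sinh\sigma$, we obtain

$$
\frac{\tilde u^2}{4\pi^3}\int_0^1\frac{t\,dt}{(1+t)(1+t^2)}\Big[t+\frac{{\rm arsinh}\,t}{\sqrt{1+t^2}}\Big]=\frac{\tilde u^2}{8\pi^3}(\ln2-Q),\qquad Q=\int_0^{\ln(1+\sqrt2)}\frac{\sigma\,d\sigma}{1+\sinh\sigma}.\tag{A2}
$$

With $z=e^{-\sigma}$ and $\varrho=\sqrt2-1$,

$$
\sqrt2\,Q=-\int_\varrho^1\ln z\,\Big[\frac\varrho{1-\varrho z}+\frac1{\varrho+z}\Big]dz .
$$

The inversion and duplication formulas for ${\rm Li}_2$, together with $1-\varrho^2=2\varrho$, give the closed form below Eq. (18).

**The integral $J$.** Define

$$
[f_1,f_2,f_3]=\int_\triangle f_1(q_1)f_2(q_2)f_3(q_3)\,dq_1dq_2dq_3,
$$

with a temporary cutoff $q_i>q_0$. Let $e=1/(1+q^2)$ and $\ell=q^{-2}-e$. Heron's formula gives

$$
16\mathcal A^2\sum_iq_i^2=\sum_{i\ne j}q_i^4q_j^2+6q_1^2q_2^2q_3^2-\sum_iq_i^6 .
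$$

Using $q^2\ell=e$, $q^4\ell=1-e$ and $q^6\ell=q^2-1+e$, we find

$$
J=9[e,e,e]-3[1,e,e]-3[q^2,\ell,\ell]+3[1-e,q^{-2},q^{-2}].\tag{A3}
$$

As $q_0\to0$, the last three brackets are

$$
\begin{aligned}
[1,e,e]&=2\int_0^\infty{\rm arccot}^2q\,dq=2\pi\ln2,\\
[q^2,\ell,\ell]&=\int_{q_0}^\infty\frac{dq}{1+q^2}\Big[\frac{4\,{\rm arccot}\,q}q+\frac43(1-q\,{\rm arccot}\,q)\Big]=-2\pi\ln(2q_0)+\frac{2\pi}3(1-\ln2),\\
[1-e,q^{-2},q^{-2}]&=4\int_0^\infty\frac{\ln(q/q_0)}{1+q^2}dq=-2\pi\ln q_0 .
\end{aligned}
$$

For the first bracket, let $X,Y,W$ be independent standard Cauchy variables, and let $p_0=\Pr(|W|>|X|+|Y|)$. Then $[e,e,e]=(\pi/2)^3(1-3p_0)$. Averaging over the relative sign of $X$ and $Y$ gives $\Pr(|W|>|X+Y|)=(1-p_0)/2$. Since $X+Y$ is distributed as $2X$, the same probability equals

$$
\frac4{\pi^2}\int_0^\infty\frac{{\rm arccot}\,2t}{1+t^2}dt=-\frac4{\pi^2}\int_0^{1/2}\frac{\ln k\,dk}{1-k^2}=\frac12-\frac{4L}{\pi^2}.
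$$

The first equality follows by differentiating $\int_0^\infty\arctan(k/t)\,dt/(1+t^2)$ with respect to $k$. The second follows from the substitution $k\to(1-k)/(1+k)$.

Thus $p_0=8L/\pi^2$ and $[e,e,e]=\pi^3/8-3\pi L$. The cutoff cancels in Eq. (A3), leaving

$$
J=\frac{9\pi^3}8-27\pi L-2\pi(1-\ln2)\simeq4.316 .\tag{A4}
$$
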